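# Sharp mass inequalities for di-hadronic molecules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di-hadronic molecules that differ only in their reduced mass $\mu$ are studied in a nonrelativistic potential model, without trial functions. A comparison theorem is proved for monotone potentials: if one potential is deeper than another on a single interval of distances, its ground state lies lower on at most a single interval of masses. Given the binding energies of two members of a flavour multiplet, the square well then supplies the optimal bound for any third member. This strictly improves the standard concavity inequality in $1/\mu$. The binding momentum is shown to be concave in $\mu$ for the confined gluon exchange potential and convex for every sum of attractive Yukawa potentials. For a family $DD^*$, $DB^*$, $BB^*$ whose lightest member is at threshold, the upper limit on the ratio of the two heavier binding energies falls from 0.473 to 0.197. Confined gluon exchange places this ratio between 0.116 and 0.197.

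## 1. Introduction

Many exotic hadrons lie near two-hadron thresholds and are candidates for molecular states. Rai, Pandya and Vinodkumar [1] modelled them with a Gaussian-screened Coulomb potential derived from confined gluon exchange. They estimated the masses with a Gaussian trial function and chosen values of the strength and screening. Later work added meson exchange and Weinberg's compositeness test [2]. Such results depend on the shape of the potential, its parameters and the trial function.

Heavy-flavour symmetry offers a way to reduce this dependence, by relating molecules bound by the same force [3]. Baru et al. [4] showed that hadronic effective field theory alone cannot control this relation, so information about the interaction is needed. A recent Born–Oppenheimer approach takes it from static lattice potentials [5]. In the $DD^*$ system, lattice results favour a weak dependence of the interaction on the heavy-quark mass [6], and the potential of Ref. [7] is well fitted by a monotone attractive function.

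The standard rigorous statement for a flavour-independent interaction is that the ground-state energy is concave in $1/\mu$ [8,9]. For binding energies $b_i$ at masses $\mu_1<\mu_2<\mu_3$, it reads

$$
b_2\le b_1+\frac{\mu_1^{-1}-\mu_2^{-1}}{\mu_1^{-1}-\mu_3^{-1}}\,(b_3-b_1). \tag{1}
$$

It has been supplemented with kinetic-energy bounds from excitation spectra [10] and with fitted scaling laws [11]. Hall's envelope method and the refined comparison theorems [12] also bound energies, including those of crossing potentials, but they need the potential as input. Recent comparisons of wave functions treat a single crossing [13].

Here we prove a comparison theorem for two crossings. Its only quantitative input is the energy at two masses. It gives the optimal form of Eq. (1) for monotone molecular potentials. For the Hamiltonian of Ref. [1], it gives two-sided bounds that contain neither potential parameter.

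Lemmas 1 and 3 use a known Wronskian argument [13,14], and the sign counting comes from the theory of Chebyshev systems [15]. To our knowledge, Lemma 2 and the theorem built on it are new.

## 2. Masses of di-hadronic flavour partners

The di-hadronic Hamiltonian is

$$
H=m_{h_1}+m_{h_2}+\frac{P^2}{2\mu}+V(r). \tag{2}
$$

The choice made in Ref. [1] is

$$
V(r)=-\frac{k}{r}\,e^{-C^2r^2/2},\qquad k,C>0. \tag{3}
$$

The spin–spin term added there vanishes when either hadron is spinless, and we omit it.

We allow any *monotone potential*, meaning a nondecreasing function on $(0,\infty)$ with $\int_0^1r|V|\,dr<\infty$. Its limit $V(\infty)$ may be finite or infinite. Potentials equal almost everywhere are identified.

Fix the orbital angular momentum $\ell$, and let $E(\mu)$ be the bottom of the spectrum of $P^2/2\mu+V$ in that partial wave. We say that $V$ *binds* at $\mu$ if $E(\mu)<V(\infty)$. In that case $E(\mu)$ is a simple isolated eigenvalue, whose normalized radial function $u>0$ satisfies

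$$
u''=\left[\frac{\ell(\ell+1)}{r^2}+2\mu(V-E)\right]u. \tag{4}
$$

Near the origin, $u=O(r)$ and $u'$ is bounded. At infinity, $u$ decays at least exponentially and $u'\to0$, so Eq. (4) makes $Vu$ integrable. All Wronskians below therefore vanish at both ends.

A potential that binds at $\mu$ also binds at all larger masses, and $E$ is strictly decreasing there. When $V(\infty)=0$ we write

$$
b=-E,\qquad \kappa=\sqrt{2\mu b},\qquad M=m_{h_1}+m_{h_2}-b
$$

for the binding energy, binding momentum and mass of the molecule.

We repeatedly use the following sign rule. Suppose $f\not\equiv0$ is nonnegative before a point $r_*$ and nonpositive after it, and $g$ is strictly decreasing. Integrating $f\,[g-g(r_*)]\ge0$ gives

$$
\int fg\,dr>g(r_*)\int f\,dr. \tag{5}
$$

### Wave functions at three masses

Let $V$ be monotone and bind at $\mu_1<\mu_2<\mu_3$, with energies $E_i$ and radial functions $u_i$. For $i<j$, put $W_{ij}=u_i'u_j-u_iu_j'$. Equation (4) gives

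$$
W_{ij}'=2(\mu_j-\mu_i)(c_{ij}-V)\,u_iu_j,\qquad
c_{ij}=\frac{\mu_jE_j-\mu_iE_i}{\mu_j-\mu_i}. \tag{6}
$$

**Lemma 1.** *For $i<j$, $W_{ij}>0$ on $(0,\infty)$, and $u_j/u_i$ is strictly decreasing.*

*Proof.* The right side of Eq. (6) has zero integral. The function $c_{ij}-V$ is nonincreasing, and it is nonconstant because $V$ binds. It is therefore positive near the origin and negative at large $r$. So $W_{ij}$ rises from zero and then falls back to zero, remaining positive. Finally, $(u_j/u_i)'=-W_{ij}/u_i^2$. ∎

**Lemma 2.** *$Y=(u_3/u_1)^2$ is a strictly increasing, strictly convex function of $X=(u_2/u_1)^2$.*

*Proof.* By Lemma 1, $X$ decreases with $r$, and

$$
\frac{dY}{dX}=\frac{u_3}{u_2}\,\frac{W_{13}}{W_{12}}>0.
$$

The first factor is strictly decreasing in $r$. It remains to show that the second is nonincreasing, that is,

$$
\frac{W_{13}'}{W_{13}}\le\frac{W_{12}'}{W_{12}}\quad\text{almost everywhere}. \tag{7}
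$$

Apply Eq. (5) with $f=(c_{12}-V)u_1u_2$ and $g=u_3/u_2$. This gives

$$
\int(c_{12}-V)u_1u_3\,dr>0=\int(c_{13}-V)u_1u_3\,dr,
$$

so $c_{13}<c_{12}$. There are now three cases.

(i) If $V(r)<c_{13}$, integrate Eq. (6) from the origin. For $j=2,3$,

$$
\frac{W_{1j}(r)}{W_{1j}'(r)}
=\int_0^r\left[1+\frac{V(r)-V(x)}{c_{1j}-V(r)}\right]
\frac{u_1(x)u_j(x)}{u_1(r)u_j(r)}\,dx.
$$

Both factors are positive and at least as large for $j=3$ as for $j=2$. For the bracket, this follows from $V(x)\le V(r)$ and $c_{13}<c_{12}$. For the other factor, it follows from Lemma 1. Taking reciprocals gives Eq. (7).

(ii) If $c_{13}\le V(r)\le c_{12}$, then $W_{13}'\le0\le W_{12}'$, and Eq. (7) holds.

(iii) If $V(r)>c_{12}$, integrate from infinity:

$$
-\frac{W_{1j}(r)}{W_{1j}'(r)}
=\int_r^\infty\left[1+\frac{V(x)-V(r)}{V(r)-c_{1j}}\right]
\frac{u_1(x)u_j(x)}{u_1(r)u_j(r)}\,dx.
$$

Both factors are positive and now no larger for $j=3$ than for $j=2$. This again gives Eq. (7). ∎

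### Comparison of two potentials

Let $V\ne\tilde V$ be monotone potentials that both bind at $\mu_1$, and put $D=\tilde V-V$. For $\mu_1<\mu_2<\mu_3$, consider the implication

$$
E(\mu_1)\le\tilde E(\mu_1)\ \text{ and }\ E(\mu_3)\le\tilde E(\mu_3)
\quad\Longrightarrow\quad E(\mu_2)<\tilde E(\mu_2). \tag{8}
$$

**Lemma 3.** *Implication (8) holds if $D$ changes sign at most once.*

*Proof.* Put $w_i=u_i\tilde u_i$. The two radial equations give

$$
(\tilde E_i-E_i)\int w_i\,dr=\int Dw_i\,dr.
$$

Thus $\int Dw_1\ge0$ and $\int Dw_3\ge0$, and we need $\int Dw_2>0$. If $D$ has one sign, that sign is positive and the claim follows.

Otherwise, use the fact that $w_2/w_1$ and $w_3/w_2$ are positive and strictly decreasing, by Lemma 1. If $D$ passes from positive to negative, apply Eq. (5) with $f=Dw_1$ and $g=w_2/w_1$. If it passes from negative to positive, take $f=-Dw_2$ and $g=w_3/w_2$. ∎

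**Theorem.** *Let $V\ne\tilde V$ be monotone potentials that bind at $\mu_1$. Suppose $V\le\tilde V$ on an interval $(r_1,r_2)$ and $V\ge\tilde V$ outside it. Then implication (8) holds for all $\mu_3>\mu_2>\mu_1$.*

*In particular, if the two bound-state energies agree at two masses, then $E<\tilde E$ strictly between them. At every mass outside that interval where both potentials bind, $E>\tilde E$.*

*Proof.* We deform $V$ towards $\tilde V$ until a crossing disappears.

*Step 1: the deformation.* Let $D_1,D_2,D_3$ be the restrictions of $D$ to $(0,r_1)$, $(r_1,r_2)$ and $(r_2,\infty)$, extended by zero. Their signs are $(-,+,-)$. By Lemma 3 we may assume that none vanishes identically, so $0<r_1<r_2<\infty$. Define

$$
V_\theta=V+\theta_1D_1+\theta_2D_2+\theta_3D_3,\qquad \theta\in[0,1]^3.
$$

Each $V_\theta$ is monotone. On each of the three intervals it is a convex combination of $V$ and $\tilde V$. Immediately to the left of $r_1$ it is at most $V$, and immediately to the right it is at least $V$, so it has no downward jump there. The same argument with $\tilde V$ applies at $r_2$.

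The energy $E_\theta(\mu)$ is an infimum, over smooth compactly supported trial functions, of affine functions of $\theta$. It is therefore concave and upper semicontinuous. It is bounded below because $V_\theta\ge\min(V,\tilde V)$. A bounded concave function on a cube is also lower semicontinuous, so $E_\theta(\mu)$ is continuous.

Consequently the set

$$
S=\{\theta\in[0,1]^3:\ E_\theta(\mu_1)\le\tilde E(\mu_1),\ E_\theta(\mu_3)\le\tilde E(\mu_3)\}
$$

is compact, and it contains $0$ by the hypothesis of (8). Every $V_\theta$ with $\theta\in S$ binds at $\mu_1$, since

$$
E_\theta(\mu_1)\le\tilde E(\mu_1)<\tilde V(\infty)\le V_\theta(\infty).
$$

*Step 2: a point with all $\theta_n<1$ does not maximize $E_\theta(\mu_2)$ on $S$.* At such a point, each $D_n$ is form-bounded relative to the Hamiltonian. Indeed, $rD_1$ is integrable, $D_2$ is bounded, and

$$
(1-\theta_3)|D_3|\le V_\theta-\tilde V(r_2)\qquad(r>r_2).
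$$

First-order perturbation theory therefore applies. The derivative of $E_\theta(\mu_i)$ in a direction $t\in\mathbb R^3$ is

$$
J_i(t)=\int D_t\,u_i^2\,dr,\qquad D_t=\sum_nt_nD_n,
$$

where the $u_i$ now belong to $V_\theta$.

Choose $t\ne0$ solving the two linear equations $J_1(t)=J_3(t)=0$. The function $D_t$ cannot have one sign, since $J_1=0$. Nor can it change sign exactly once: Eq. (5) with $f=\pm D_tu_1^2$ and $g=Y$ would give $J_3\ne0$. Hence all three $t_n$ are nonzero and have the same sign. We take them positive.

Let $p+qX$ be the chord of the curve $Y(X)$ through the points belonging to $r_1$ and $r_2$. By Lemma 2, $q>0$, and $Y-p-qX$ has strict signs $(+,-,+)$ on the three intervals. These are opposite to the signs of $D_t$, so

$$
0>\int D_t\,u_1^2\,(Y-p-qX)\,dr=J_3-pJ_1-qJ_2=-qJ_2.
$$

Thus $J_2>0$. Since $D_1\le0$, a slight increase of $t_1$ produces a direction with positive components and

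$$
J_1<0,\qquad J_3<0,\qquad J_2>0. \tag{9}
$$

A small step in this direction stays in $S$ and strictly increases $E_\theta(\mu_2)$.

*Step 3: the maximizer.* Let $\theta^*$ maximize $E_\theta(\mu_2)$ on $S$. By Step 2, some $\theta_n^*$ equals 1, and the maximum strictly exceeds the value at $\theta=0$. The difference

$$
\tilde V-V_{\theta^*}=\sum_n(1-\theta_n^*)D_n
$$

has at most two nonzero terms. It either vanishes or satisfies the hypothesis of Lemma 3. In both cases,

$$
E(\mu_2)<E_{\theta^*}(\mu_2)\le\tilde E(\mu_2).
$$

This proves (8). For the last assertion, $E\le\tilde E$ at an outside mass would, by (8), contradict equality at the nearer of the two given masses. ∎

### Bounds on the molecular masses

In Corollaries 1 and 2, $\ell=0$ and $\mu_1<\mu_2<\mu_3$. Define an increasing function $\Lambda(y)$ by

$$
y=-x\cot x,\qquad \Lambda(y)=\frac{x^2}{\sin^2x}=x^2+y^2,\qquad \frac\pi2\le x<\pi. \tag{10}
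$$

The ground state of a square well of depth $V_0$ and radius $R$ obeys $\Lambda(\kappa R)=2\mu V_0R^2$.

**Corollary 1.** *Let $V$ be monotone, vanish at infinity and bind at $\mu_1$. There is an $R>0$ with $\Lambda(\kappa_3R)/\mu_3=\Lambda(\kappa_1R)/\mu_1$, and*

$$
\kappa_2\le\kappa_{\rm sq}\equiv\frac1R\,\Lambda^{-1}\!\left(\frac{\mu_2}{\mu_1}\Lambda(\kappa_1R)\right). \tag{11}
$$

*Equality holds exactly for the square well. Similarly, the square well matched to $b_1$ and $b_2$ gives the smallest possible $b_3$.*

*Proof.* As $R$ runs from $0$ to $\infty$, the ratio $\Lambda(\kappa_3R)/\Lambda(\kappa_1R)$ passes continuously from 1 to $\mu_3b_3/(\mu_1b_1)$. This limit exceeds $\mu_3/\mu_1$, so a square well matching $b_1$ and $b_3$ exists. The same argument works for $b_1$ and $b_2$.

By monotonicity, the square well lies below $V$ on an interval ending at $R$, possibly empty, and at or above $V$ elsewhere. The theorem gives both bounds and the equality statement. ∎

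The bound (11) is attained for every pair $0<b_1<b_3$, so it is optimal. It is always strictly stronger than Eq. (1). To see this, use the square well's $u_2$ as a trial function at $\mu_1$ and $\mu_3$. By Lemma 1 it is not the ground state at either mass, so Eq. (1) is strict for the square well.

A useful lower bound on $b_2$ needs more than monotonicity. Consider

$$
V=-V_0\mathbf 1_{r<R}-A\,\mathbf 1_{r<\epsilon},\qquad 0\le A\le A_c=\frac{\pi^2}{8\mu_2\epsilon^2},
$$

with $V_0$ adjusted for each $A$ to give $b_1$. The narrow well alone does not bind at $\mu_2$, so $b(\mu_2)\le V_0\le b_1+\pi^2/(2\mu_1R^2)$. For large $R$ and small $\epsilon$, $b(\mu_3)$ is below a prescribed $b_3>b_1$ at $A=0$ and of order $\epsilon^{-2}$ at $A=A_c$. Some intermediate $A$ therefore matches $b_3$, with $b_2$ arbitrarily close to $b_1$.

For screened Coulomb potentials, the screening law supplies the missing information.

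**Corollary 2.** *Let $V=-k\,e^{-\Phi(r)}/r$, where $k>0$ and $\Phi\in C^1[0,\infty)$ is strictly increasing. On the range of masses where $V$ binds:*

*(a) if $\Phi'(r)/r$ is nondecreasing, $\kappa(\mu)$ is strictly concave;*

*(b) if $\Phi$ is concave, $\kappa(\mu)$ is strictly convex.*

*Proof.* Rescaling $r$ shows that $-b/\mu$ is the ground-state energy of $P^2/2-k\,e^{-\Phi(r/\mu)}/r$. Hence $\kappa/\mu$ increases strictly with $\mu$. The line through $(\mu_1,\kappa_1)$ and $(\mu_3,\kappa_3)$ thus has positive slope and negative intercept. Write it as

$$
\kappa_H(\mu)=\frac{h\mu}{a}-\frac a2,\qquad a,h>0.
$$

This is the exact binding momentum of the Hulthén potential $V_H=-h/(e^{ar}-1)$, whose ground state is proportional to $e^{-\kappa_Hr}(1-e^{-ar})$.

Put $F=\ln(V/V_H)$. Then

$$
F'=-\Phi'+\frac a2+\frac a2L\!\left(\frac{ar}2\right),\qquad
L(x)=\coth x-\frac1x=\sum_{n\ge1}\frac{2x}{x^2+n^2\pi^2}.
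$$

In case (a), $F'/r$ is strictly decreasing, because $L(x)/x$ is. So $F'$ changes sign at most once, from positive to negative. The set where $F>0$, that is $V<V_H$, is therefore an interval. The theorem gives $\kappa_2>\kappa_H(\mu_2)$.

In case (b), $F$ is strictly convex, because $L'=x^{-2}-\sinh^{-2}x>0$. Now $V_H<V$ on an interval, and the theorem gives $\kappa_2<\kappa_H(\mu_2)$. ∎

The potential (3) has $\Phi'/r=C^2$. Its exact binding momenta therefore satisfy, for all $k$ and $C$ at which it binds,

$$
\boxed{\ \kappa_1+\frac{\mu_2-\mu_1}{\mu_3-\mu_1}\,(\kappa_3-\kappa_1)\;<\;\kappa_2\;<\;\kappa_{\rm sq}\ } \tag{12}
$$

This bounds the mass $M_2=m_{h_1}+m_{h_2}-\kappa_2^2/2\mu_2$ on both sides.

A finite sum $V=-\sum_n g_ne^{-m_nr}/r$ with $g_n,m_n>0$ falls under case (b), since a positive sum of exponentials is log-convex. For such a sum, the left inequality in Eq. (12) is reversed.

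The radial equation depends only on $\mu V$ and $\kappa$. If the overall strength $k$ varies with flavour while the shape stays fixed, Eqs. (11) and (12) therefore hold with $\mu_i$ replaced by $k_i\mu_i$.

The theorem also covers confining forces, for any $\ell$.

**Corollary 3.** *Let $\nu>-2$. If a monotone $V$ is a convex (concave) function of $r^\nu$, then, where it binds, $E$ is a convex (concave) function of $\mu^{-\nu/(\nu+2)}$. For $\nu=0$, the variables are $\ln r$ and $\ln\mu$.*

*Proof.* By scaling [16], the potential $A+Gr^\nu/\nu$ with $G>0$ has energy

$$
A+e_\nu G^{2/(\nu+2)}\mu^{-\nu/(\nu+2)},
$$

where the constant $e_\nu$ has the sign of $\nu$. For $A+G\ln r$, the energy is $A+Ge_0-\frac G2\ln(G\mu)$. Since $E_1>E_3$, both energies can be matched by a choice of $A$ and $G$.

A convex function lies below an affine function on an interval, and a concave function lies above it on an interval. The theorem then places $E_2$ on the stated side of the chord. If the two potentials coincide, $E_2$ lies on the chord. ∎

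Table 1 evaluates Eqs. (1), (11) and (12) for the reduced masses of $DD^*$, $DB^*$ and $BB^*$. Isospin-averaged meson masses give $\mu_1:\mu_2:\mu_3=1:1.4286:2.7396$. The square-well values of $x$ in Eq. (10) are $(\pi/2,\,1.820,\,2.161)$ for $b_1/b_3\to0$ and $(1.778,\,1.987,\,2.281)$ for $b_1/b_3=0.1$.

**Table 1.** Bounds on $b_2/b_3$ for a common potential, rounded outwards.

| Interaction | $b_1/b_3\to0$ | $b_1/b_3=0.1$ |
|---|---|---|
| Arbitrary, known bound (1) | $\le0.473$ | $\le0.526$ |
| Monotone, Eq. (11) | $\le0.197$ | $\le0.385$ |
| Confined gluon exchange, Eq. (12) | $0.116$ to $0.197$ | $0.292$ to $0.385$ |
| Sum of attractive Yukawa terms | $\le0.117$ | $\le0.293$ |

## 3. Conclusion and discussion

Two measured masses in a molecular flavour multiplet constrain a third much more tightly than concavity in $1/\mu$ implies. For monotone potentials, Eq. (11) is the best possible upper bound on the intermediate binding energy. With the $DD^*$ state at threshold, it improves Eq. (1) by a factor of 2.4. The $BB^*$ state must then be bound more than five times as strongly as the $DB^*$ state.

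For confined gluon exchange, Eq. (12) brackets the exact eigenvalue without a choice of $k$, $C$ or trial function. The entries tabulated in Ref. [1] should not be used as exact inputs to it. Comparison with the Coulomb potential, together with a hydrogenic trial function and $e^{-x}\ge1-x$, gives

$$
\frac{\mu k^2}{2}-\frac{3C^2}{4\mu}\le b\le\frac{\mu k^2}{2}.
$$

At the quoted $k=0.45$ and $C=0.25$ GeV, the $DD^*$ binding energy therefore lies between 49 and 98 MeV, whereas 6 MeV is listed.

The mass dependence can also distinguish binding mechanisms. The curvature of $\kappa(\mu)$ has opposite signs for confined gluon exchange and attractive Yukawa exchange. By Corollary 3 with $\nu=-1$, the energy is concave in $\mu$ for attractive Yukawa sums and convex for a Coulomb-plus-linear potential. Within these models, binding energies at three heavy-quark masses suffice to test each statement.

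The results assume a single channel and a local, monotone potential of flavour-independent shape. Tensor forces, coupled thresholds, mixing with quarkonia and mass-dependent hyperfine terms are not covered. Table 1 is conditional on these assumptions.

Attraction alone would not suffice. Apply Step 2 of the proof to a square well, with the $D_n$ supported on three adjacent intervals inside it. A small step opposite to the direction (9) gives an attractive potential with smaller $b_1$ and $b_3$ but larger $b_2$. The theorem forbids this for every monotone potential vanishing at infinity. An observed violation of Eq. (11) would thus exclude all common monotone single-channel potentials for that multiplet.
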